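\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{Mheo}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Xap}{X_{\mathrm{ap}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Finite-to-one coding of asymptotically $h$-expansive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an asymptotically $h$-expansive homeomorphism whose non-periodic points form a set of finite dimension $d$. We show that $T$ is a factor of a subshift in such a way that every non-periodic point has at most $\max(2,d+1)$ preimages, and almost every point has exactly one for each aperiodic invariant measure. The bound is optimal and nothing is assumed about the periodic points. In particular every $C^\infty$ diffeomorphism of a compact $d$-manifold has a continuous coding over a finite alphabet which is at most $(d+1)$-to-one off the periodic points. An aperiodic system is a boundedly finite-to-one factor of a subshift if and only if it is finite dimensional and asymptotically $h$-expansive, and we determine the least multiplicity for every such system.
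\end{abstract}

\maketitle

\section{Introduction}

To code a dynamical system is to present it as a continuous factor of a subshift over a finite alphabet. The coding is faithful to the extent that each point receives few names. In this paper we ask how small the number of names can be made, at every point and not only almost everywhere.

A single name for each point is possible exactly for expansive systems on zero-dimensional spaces. In that case the size of the alphabet is governed by entropy and periodic points. We will use the aperiodic form of this statement.

\begin{theo}[Krieger \cite{Kri}]\label{krieger}
A subshift without periodic points and with topological entropy less than $\log K$ is conjugate to a subshift of $\{1,\dots,K\}^\ZZ$.
\end{theo}

In positive dimension some points must have several names. For uniformly hyperbolic systems, Markov partitions keep their number bounded.

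\begin{theo}[Bowen \cite{Bow}]\label{bowen}
A basic set of an Axiom A diffeomorphism is a factor of a subshift of finite type by a map whose fibers have bounded cardinality.
\end{theo}

For systems which are not expansive, the natural class is Misiurewicz's class of asymptotically $h$-expansive systems \cite{Mis}. It contains all $C^\infty$ maps of compact manifolds \cite{Yom,Buz}. These are the systems having a symbolic extension which preserves the entropy of all invariant measures \cite{BFF,Dow}. Burguet went from equality of entropies to isomorphism.

\begin{theo}[Burguet \cite{Bur}]\label{burguet}
Let $(X,T)$ be aperiodic and asymptotically $h$-expansive, with the small boundary property and with $h_{top}(T)<\log K$. Then $(X,T)$ has an extension by a subshift of $\{1,\dots,K\}^\ZZ$ in which every invariant measure has a unique lift, and the factor map is an isomorphism between the two measures.
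\end{theo}

The theorem in \cite{Bur} also allows periodic points, under global and local bounds on their growth. Burguet and Downarowicz \cite{BuD} later placed it within the entropy theory of symbolic extensions of \cite{BoD}. These results describe the fibers through invariant measures. They give no bound on the cardinality of an individual fiber, which may be a Cantor set.\\

We prove that the finiteness in Theorem \ref{bowen} needs neither hyperbolicity nor expansiveness. Every asymptotically $h$-expansive system of dimension $d$ has a symbolic extension in which each non-periodic point has at most $\max(2,d+1)$ names. The extension is moreover one-to-one almost everywhere for every aperiodic measure. We make no assumption on the periodic points, so the result applies to all $C^\infty$ diffeomorphisms. The periodic points have to be excluded from the conclusion, even for Morse--Smale diffeomorphisms of the circle.

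For aperiodic systems the converse holds and the bound is exact. For example, an aperiodic homeomorphism of the Cantor set is asymptotically $h$-expansive if and only if it is an at most two-to-one factor of a subshift. To our knowledge, finite fibers were not known in this generality even for minimal Cantor systems.

Two other kinds of finite-to-one codings should be compared with ours. Sarig \cite{Sar} and Ben Ovadia \cite{BO} code the nonuniformly hyperbolic part of a $C^{1+\alpha}$ diffeomorphism by a Markov shift with countably many states. Kulesza \cite{Kul} covers a $d$-dimensional system with a zero-dimensional set of periodic points by a zero-dimensional system. His multiplicity $(d+1)^d$ was lowered to $2^d$ by Ikegami, Kato and Ueda \cite{IKU}. These covers are in general not expansive, so they are not subshifts. Finally, symbolic extensions are now known to exist for all $C^r$ maps with $r>1$ \cite{LY,DNb}. We will see that in finite smoothness their fibers cannot in general be made finite.\\

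The proof has two parts. The first is a hierarchical code in which each scale leaves free positions for the following ones, as in Toeplitz sequences \cite{JK} and in \cite{Bur}. We spread these positions out before choosing the scale, so that at most one of them survives on each orbit. The second part replaces the partitions in general position of \cite{Kul,Lin} by partitions with memory. Ambiguities met at different times then add up instead of multiplying, which gives $d+1$ in place of $2^d$.

Section 2 fixes the notation and Section 3 states the results. Section 4 builds the code over a zero-dimensional system. Section 5 constructs the zero-dimensional cover and deduces the Main Theorem. The converse is proved in Section 6. In the Appendix we show that, contrary to a statement in \cite{Bur}, an embedding of the set of invariant measures does not by itself imply asymptotic $h$-expansiveness.

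\section{Background}

A \textbf{topological system} $(X,T)$ is a homeomorphism $T$ of a nonempty compact metric space $X$. We write $\Xap$ for the set of non-periodic points. It is invariant, and in general neither open nor closed. We will therefore also deal with homeomorphisms of separable metric spaces which are not compact. A homeomorphism is \textbf{aperiodic} if it has no periodic point. An invariant probability measure $\mu$ on $X$ is \textbf{aperiodic} if $\mu(\Xap)=1$.

\subsection{Syndetic sets and sparse sets}
Intervals are sets of consecutive integers, and the length of an interval is its cardinality. Let $S$ be a homeomorphism of a space $R$. The \textbf{visits} of $r\in R$ to a set $F\subset R$ are the integers $n$ with $S^nr\in F$. The set $F$ is \textbf{$g$-syndetic} if every point has a visit to $F$ in every interval of length $g$. It is \textbf{sparse} if
$$\lim_{n\to\infty}\ \sup_{r\in R}\ \frac1n\,\sharp\{0\le i<n:\ S^ir\in F\}=0 .$$
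A finite union of iterates of a sparse set is sparse. Integrating the above average shows that a sparse Borel set has measure zero for every invariant probability measure.

\subsection{Dimension}
We write $\dim$ for the covering dimension. We use three classical facts about separable metric spaces \cite[Sections 1.5, 1.9 and 1.12]{Eng}.
\begin{itemize}
\item[(D1)] Dimension does not increase when passing to a subspace. A countable union of closed sets of dimension at most $d$ has dimension at most $d$.
\item[(D2)] If $\dim C\le m$, every continuous map from a closed subset of $C$ to the sphere $\mathbb S^m$ extends continuously to $C$.
\item[(D3)] (Hurewicz) If $f:C\to C'$ is a closed continuous surjection whose fibers have at most $m$ points, then $\dim C'\le \dim C+m-1$.
\end{itemize}

\subsection{Asymptotic $h$-expansiveness}
Let $\UU$ and $\VV$ be finite open covers of $X$. To a word $W=(W_0,\dots,W_{\ell-1})\in\UU^\ell$ we associate the open set $[W]=\bigcap_{i<\ell}T^{-i}W_i$. Let $N_\ell(\VV|\UU)$ be the least integer $N$ such that every $[W]$ with $W\in\UU^\ell$ is covered by at most $N$ sets $[W']$ with $W'\in\VV^\ell$. Put
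$$h^*(\UU)=\sup_{\VV}\ \lim_{\ell\to\infty}\frac1\ell\log N_\ell(\VV|\UU).$$
Thus $h^*(\{X\})=h_{top}(T)$. The system is \textbf{asymptotically $h$-expansive} if $\inf_\UU h^*(\UU)=0$. Its entropy is then finite. Since $h^*(\UU)$ does not increase when $\UU$ is refined, the infimum may be taken over covers of arbitrarily small mesh. Expansive systems, systems of entropy zero and $C^\infty$ diffeomorphisms of compact manifolds \cite{Buz} are asymptotically $h$-expansive.

\subsection{Symbolic extensions}
An extension of $(X,T)$ is a continuous equivariant surjection $\pi:(Y,S)\to(X,T)$ between topological systems. It is \textbf{symbolic} if $(Y,S)$ is a subshift over a finite alphabet; the shift is then denoted by $\sigma$. It is \textbf{principal} if every invariant measure on $Y$ has the same entropy as its image. By a theorem of Ledrappier \cite{Led}, in a principal extension between systems of finite entropy, one system is asymptotically $h$-expansive if and only if the other is.

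\section{Finite-to-one symbolic extensions}

\begin{Mheo}
Let $(X,T)$ be an asymptotically $h$-expansive topological system. Let $d\ge0$ be an integer with $\dim\Xap\le d$, and let $c>h_{top}(T)$. There is a symbolic extension $\pi:(Y,\sigma)\to(X,T)$ with the following properties.
\begin{enumerate}
\item Every point of $\Xap$ has at most $\max(2,d+1)$ preimages.
\item The points of $\Xap$ with more than one preimage are covered by countably many sparse, relatively closed subsets of $\Xap$. In particular every aperiodic measure has a unique lift, and $\pi$ is an isomorphism between the two measures.
\item The subshift $Y$ is aperiodic and $h_{top}(Y,\sigma)<c$. If $c=\log K$ for an integer $K$, one may take $Y\subset\{1,\dots,K\}^\ZZ$.
\end{enumerate}
\end{Mheo}

\begin{cor}\label{smooth}
Let $f$ be a $C^\infty$ diffeomorphism of a compact manifold of dimension $d\ge1$, and let $K$ be an integer with $\log K>h_{top}(f)$. Then $f$ is a factor of a subshift on $K$ letters by a map which is at most $(d+1)$-to-one over the non-periodic points, and one-to-one almost everywhere for every aperiodic invariant measure.
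\end{cor}

The next proposition shows that the hypotheses and the bound cannot be improved.

\begin{prop}\label{converse}
Let $\pi:(Y,\sigma)\to(X,T)$ be a symbolic extension.
\begin{enumerate}
\item If every point of $\Xap$ has at most $m$ preimages, then $\dim\Xap\le m-1$.
\item If all fibers are countable, then $(X,T)$ is asymptotically $h$-expansive.
\item If $T$ is a north--south diffeomorphism of the circle, then the fiber over one of its two fixed points is infinite.
\end{enumerate}
\end{prop}

Define the \textbf{multiplicity} $m(X,T)$ as the infimum of $\sup_x\sharp\pi^{-1}(x)$ over all symbolic extensions $\pi$ of $(X,T)$. It is $\infty$ if there is none.

\begin{cor}\label{exact}
For every aperiodic topological system,
$$m(X,T)=\begin{cases}
1&\text{if $(X,T)$ is conjugate to a subshift,}\\
\infty&\text{if $(X,T)$ is not asymptotically $h$-expansive,}\\
\max(2,\dim X+1)&\text{otherwise.}
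\end{cases}$$
\end{cor}

So an aperiodic system of finite dimension $d$ either has a coding with at most $\max(2,d+1)$ names per point, or has a point with uncountably many names in every coding. The first alternative covers, for instance, all minimal $C^\infty$ diffeomorphisms and all aperiodic time-$t$ maps of $C^\infty$ flows. The second one occurs in every finite smoothness. Indeed the $C^r$ diffeomorphisms of \cite{Mis73} have no measure of maximal entropy, so they are not asymptotically $h$-expansive. Neither are their products with an irrational rotation, and these products are aperiodic.\\

For aperiodic systems of finite dimension the Main Theorem contains Theorem \ref{burguet}. In the presence of periodic points, our result and that of \cite{Bur} are complementary. We allow continua of periodic points and any growth of their number, but we control the fibers over them only through the bound $h_{top}(Y,\sigma)<c$. We do not know whether $\pi$ can always be chosen to preserve the entropy of periodic measures as well. Note also that, unlike the shift in Theorem \ref{bowen}, our subshift is not of finite type.

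\section{The case of zero-dimensional systems}

We build the code over a zero-dimensional aperiodic system $R$ lying above $X$. In view of Section 5, we do not assume that $R$ is compact.

\begin{prop}\label{code}
Let $(X,T)$ be asymptotically $h$-expansive and let $c>h_{top}(T)$. Let $S$ be an aperiodic homeomorphism of a zero-dimensional separable metric space $R$, and let $p:R\to X$ be a continuous equivariant map with dense image. Let $D_1,D_2,\dots$ be closed sparse subsets of $R$.

Then there are a finite set $\Lambda$, a closed set $H\subset R$, and maps $\alpha:R\to\Lambda$ and $\beta:R\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item The set $H$ meets each orbit at most once and is disjoint from every $D_k$.
\item The map $\alpha$ is locally constant on $R$, and $\beta$ is locally constant on $R\setminus H$.
\item Let $\psi(r)=\big(\alpha(S^nr),\beta(S^nr)\big)_{n\in\ZZ}$ and $Y=\overline{\psi(R)}$. The subshift $Y$ is aperiodic, $h_{top}(Y,\sigma)<c$, and there is an extension $\pi:(Y,\sigma)\to(X,T)$ with $\pi\circ\psi=p$.
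\end{enumerate}
\end{prop}

When $X$ itself is zero-dimensional and aperiodic, we may take $R=X$ and $D_k=\emptyset$. Then a preimage of $x$ can differ from $\psi(x)$ only at a visit of $x$ to $H$. Each fiber therefore consists of one sequence, or of two sequences which differ in a single binary digit.

\subsection{Markers and locally constant choices}
In this subsection $S$ and $R$ are as in Proposition \ref{code}. The first lemma is Krieger's marker lemma \cite{Kri}, in the form used on non-compact spaces by Gao and Jackson \cite{GJ}.

\begin{lemma}\label{marker}
Let $F\subset R$ be clopen and $n$-syndetic. There is a clopen $3n$-syndetic set $M\subset F$ such that any two visits of a point to $M$ are at least $n$ apart.
\end{lemma}

\begin{proof}
Since $S$ is aperiodic, $F$ is a union of clopen sets $Q_1,Q_2,\dots$ with $S^jQ_i\cap Q_i=\emptyset$ for $0<|j|<n$. Define clopen sets
$$M_1=Q_1,\qquad M_{i+1}=M_i\cup\Big(Q_{i+1}\setminus\bigcup_{|j|<n}S^jM_i\Big),$$
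and let $M=\bigcup_iM_i$. The set $M$ is open, its visits are at least $n$ apart, and $F\subset\bigcup_{|j|<n}S^jM$. Hence the complement of $M$ equals $(R\setminus F)\cup\bigcup_{0<|j|<n}S^jM$, which is open. In an interval of length $3n$ the middle third contains a visit to $F$, and this visit is at distance less than $n$ from a visit to $M$.
\end{proof}

\begin{lemma}\label{choice}
Let $(O_a)_{a\in A}$ be a finite open cover of a clopen set $M\subset R$. There is a locally constant map $a:M\to A$ with $r\in O_{a(r)}$ for all $r\in M$.
\end{lemma}

\begin{proof}
Write $M$ as a union of clopen sets $Q_1,Q_2,\dots$, with $Q_i$ contained in some $O_{a_i}$. Let $a=a_i$ on the clopen set $Q_i\setminus\bigcup_{j<i}Q_j$.
\end{proof}

\subsection{Proof of Proposition \ref{code}}
We construct clopen sets $H_0\supset H_1\supset\cdots$, whose visits we call holes, and open covers $\UU_k$ of $X$ with mesh tending to zero. The itinerary at scale $\UU_k$ is written in binary at the visits to $H_{k-2}\setminus H_{k-1}$. The order of the choices matters: $H_{k-1}$ is chosen first, and $\UU_k$ is then taken so fine that the entropy remaining below $\UU_k$ is small compared with the frequency of $H_{k-1}$.\\

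\textit{0. The first holes.}
Write $h=h_{top}(T)$. Fix $\varepsilon>0$ with $h+2\varepsilon<c$, and an integer $n_0$ with $\log(1+8n_0)<\varepsilon n_0$. Let $H_0$ be given by Lemma \ref{marker} with $F=R$ and $n=n_0$. Put $\UU_0=\{X\}$, and let $u_0:R\to\UU_0$ be the constant map.

For $k\ge1$ we will construct a finite open cover $\UU_k$ of $X$, an integer $n_k\ge18n_{k-1}$, clopen sets $M_k,H_k\subset R$ and a locally constant map $u_k:R\to\UU_k$, such that:
\begin{itemize}
\item[(a)] $p(r)\in u_k(r)$ for all $r\in R$;
\item[(b)] $H_k$ is $6n_k$-syndetic, and its visits are at least $2n_k/3$ apart;
\item[(c)] $H_k\subset H_{k-1}\setminus D_k$.
\end{itemize}
Properties (a) and (b) also hold for $k=0$. Let $k\ge1$, and assume that the construction has been done at all lower levels.\\

\textit{1. The scale and the markers.}
Put $F_1=H_0$, and $F_k=H_{k-2}\setminus H_{k-1}$ if $k\ge2$. In the latter case an interval of length $12n_{k-2}$ contains at least two visits to $H_{k-2}$. It contains at most one visit to $H_{k-1}$, because $2n_{k-1}/3\ge12n_{k-2}$. Hence
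\begin{equation}\label{slots}
F_k\text{ is $12n_{k-2}$-syndetic for }k\ge2 .
\end{equation}
By asymptotic $h$-expansiveness, choose $\UU_k$ with mesh less than $1/k$ and
\begin{equation}\label{scale}
h^*(\UU_k)<\frac{\log2}{24\,n_{k-1}} .
\end{equation}
Then choose $n_k\ge18n_{k-1}$ so large that the following hold for every $\ell\ge n_k$:
\begin{align}
&N_\ell(\UU_1|\UU_0)\le e^{\ell(h+\varepsilon)}\quad\text{if }k=1,\label{first}\\
&\ell\,N_\ell(\UU_k|\UU_{k-1})\le2^{\,\ell/(24n_{k-2})-3}\quad\text{if }k\ge2,\label{capacity}\\
&\text{every point has a visit to $H_{k-1}\setminus D_k$ in $[\ell/3,2\ell/3]$.}\label{avoid}
\end{align}
Condition \eqref{capacity} can be met by \eqref{scale} at level $k-1$. Condition \eqref{avoid} can be met because $H_{k-1}$ is syndetic and $D_k$ is sparse.

The set $F_k$ is clopen and $n_k$-syndetic. Let $M_k\subset F_k$ be given by Lemma \ref{marker} with $n=n_k$. If $t<t'$ are consecutive visits of a point to $M_k$, we call $[t,t')$ a \textbf{$k$-block} of this point. The $k$-blocks partition $\ZZ$, and their lengths lie between $n_k$ and $3n_k$.\\

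\textit{2. Names and holes.}
For each $\ell\in[n_k,3n_k]$ and each $W\in\UU_{k-1}^\ell$, fix a list $\mathcal L(W)\subset\UU_k^\ell$ of at most $N_\ell(\UU_k|\UU_{k-1})$ words $W'$ such that the sets $[W']$ cover $[W]$.

For $r\in M_k$, let $\ell(r)$ be the length of the $k$-block of $r$ starting at $0$, and let
$$W(r)=\big(u_{k-1}(S^jr)\big)_{0\le j<\ell(r)}.$$
Both are locally constant in $r$, and $p(r)\in[W(r)]$ by (a). Call a pair $(W',i)$ \emph{valid for $r$} if
$$W'\in\mathcal L(W(r)),\quad p(r)\in[W'],\quad \frac{\ell(r)}3\le i\le\frac{2\ell(r)}3,\quad S^ir\in H_{k-1}\setminus D_k .$$
By \eqref{avoid}, every $r\in M_k$ has a valid pair. There are finitely many pairs, and each is valid on an open subset of $M_k$. Lemma \ref{choice} gives a locally constant choice $(W'(r),i(r))$ of a valid pair. We set
$$u_k(S^jr)=W'(r)_j\quad(r\in M_k,\ 0\le j<\ell(r)),\qquad H_k=\{S^{i(r)}r:\ r\in M_k\}.$$
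Since the blocks have bounded length, $u_k$ is locally constant and $H_k$ is clopen. Properties (a) and (c) hold by validity. Each $k$-block contains exactly one visit to $H_k$, in its middle third, and every interval of length $6n_k$ contains a whole $k$-block. This gives (b) and completes the induction.

Let $H=\bigcap_kH_k$. This set is closed. It satisfies assertion (1) by (b) and (c), since $n_k\to\infty$.\\

\textit{3. Encoding.}
The first level is written explicitly:
$$\alpha=\big(u_1,\one_{H_0},\one_{H_1},\one_{M_1}\big).$$
The space $R$ is the disjoint union of $R\setminus H_0$, of the sets $F_k$ with $k\ge2$, and of $H$. We let $\beta=0$ on $R\setminus H_0$ and on $H$. It remains to define $\beta$ on $F_k$ for $k\ge2$.

Let $r\in M_k$ and $\ell=\ell(r)$. Let $m$ be the number of visits of $r$ to $F_k$ in $[0,\ell)$. The first of them is $0$. By \eqref{slots} we have $m>\ell/(12n_{k-2})-1$, so that
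$$q:=\left\lfloor\frac{m-3}2\right\rfloor\ge\frac{\ell}{24n_{k-2}}-3 .$$
For each $W\in\UU_{k-1}^\ell$, number the elements of $\mathcal L(W)\times[0,\ell)$ consecutively from $0$, once and for all. By \eqref{capacity}, the number of the pair $(W'(r),i(r))$ can be written with $q$ binary digits $b_1,\dots,b_q$. At the $m$ visits of $r$ to $F_k$ in $[0,\ell)$, we let $\beta$ take the successive values
\begin{equation}\label{word}
1\,1\,0\ \ b_1\,0\ \ b_2\,0\ \ \cdots\ \ b_q\,0,
\end{equation}
followed by one more $0$ if $m$ is even. This defines $\beta$ on the clopen set $F_k$, and $\beta$ is locally constant there. Assertion (2) follows.\\

\textit{4. Decoding.}
Call a function $f$ on $R$ \emph{readable} if there is an integer $\rho$ such that $f(r)$ is determined by the coordinates of $\psi(r)$ in $[-\rho,\rho]$. The functions $u_1$, $\one_{H_0}$, $\one_{H_1}$, $\one_{M_1}$ and $\beta$ are readable. We show by induction that $u_k$, $\one_{H_k}$ and $\one_{M_k}$ are readable for every $k\ge2$.

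By the induction hypothesis $\one_{F_k}=\one_{H_{k-2}}-\one_{H_{k-1}}$ is readable. In a concatenation of words of the form \eqref{word}, the pattern $11$ occurs exactly at the beginning of each word. So $r$ belongs to $M_k$ if and only if $r\in F_k$, $\beta(r)=1$, and $\beta$ equals $1$ at the next visit of $r$ to $F_k$. By \eqref{slots} this visit comes within bounded time. Hence $\one_{M_k}$ is readable.

A bounded window of $\psi(r)$ therefore determines the $k$-block containing $0$, the word $W$ formed by $u_{k-1}$ on this block, and the digits $b_1,\dots,b_q$. These give the pair $(W',i)$ chosen for the block, and thus $u_k(r)$ and $\one_{H_k}(r)$.\\

\textit{5. The symbolic extension.}
If $\psi(r)$ and $\psi(r')$ agree on a large enough window, depending only on $k$, then $u_k(r)=u_k(r')$. By (a) the points $p(r)$ and $p(r')$ are then at distance less than $1/k$. So $\psi(r)\mapsto p(r)$ is a well-defined uniformly continuous map on $\psi(R)$. It extends to a continuous equivariant map $\pi:Y\to X$, which is onto because $p(R)$ is dense.

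The readable function $\one_{M_k}$ defines a sliding block code on $Y$. In every output of this code the symbol $1$ occurs, with gaps between $n_k$ and $3n_k$. A periodic point of $Y$ would thus have period at least $n_k$ for all $k$. Hence $Y$ is aperiodic.\\

\textit{6. Entropy.}
The words of length $n$ of $Y$ are those of the sequences $\psi(r)$. The functions $\one_{H_1}$, $\one_{M_1}$ and $\beta$ vanish outside $H_0$, and an interval of length $n_0$ contains at most one visit to $H_0$. So the components of the word other than $u_1$ can be chosen in at most $(1+8n_0)^{\lceil n/n_0\rceil}$ ways.

These components determine the $1$-blocks inside the word. By \eqref{first}, the values of $u_1$ on the complete blocks can be chosen in at most $e^{n(h+\varepsilon)}$ ways. At most $6n_1$ coordinates remain. Therefore
$$h_{top}(Y,\sigma)\le h+\varepsilon+\frac{\log(1+8n_0)}{n_0}<c .$$
This completes the proof of Proposition \ref{code}.\qed

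\section{The general case}

We now construct the zero-dimensional system $R$, with the smallest multiplicity allowed by (D3). Entropy plays no role here.

\begin{prop}\label{cover}
Let $(X,T)$ be a topological system such that $Z=\Xap$ is nonempty and has dimension at most $d$. There are an aperiodic homeomorphism $S$ of a zero-dimensional separable metric space $R$ and a continuous equivariant surjection $p:R\to Z$ with the following properties.
\begin{enumerate}
\item Every fiber of $p$ has at most $d+1$ points.
\item If $(p(r_j))_j$ converges in $Z$, then $(r_j)_j$ has a subsequence converging in $R$.
\item The set of points with more than one preimage is a countable union of closed sparse subsets of $Z$.
\end{enumerate}
\end{prop}

In Subsections 5.1 to 5.3, open sets and closures are relative to $Z$.

\subsection{Covers in general position}
All covers here are finite, open and indexed, and their members may be empty. A \textbf{shrinking} of a cover $(O_a)_a$ is a cover $(O'_a)_a$ with $O'_a\subset O_a$ for all $a$. It is \textbf{strict} if $\overline{O'_a}\subset O_a$ for all $a$. The \textbf{excess} of a finite family of covers $O^w=(O^w_a)_a$, $w\in\Omega$, is the nonnegative function
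$$e(x)=\sum_{w\in\Omega}\big(\sharp\{a:\ x\in O^w_a\}-1\big).$$
It does not increase when the covers are replaced by shrinkings. The next lemma is a form of the general position arguments of \cite{Kul,Lin}.

\begin{lemma}\label{position}
Given a finite family of covers of $Z$ and an integer $N\ge1$, there are strict shrinkings of these covers whose excess $e$ satisfies
\begin{equation}\label{excess}
\sum_{n=0}^{N-1}e(T^nx)\le d\qquad\text{for all }x\in Z .
\end{equation}
\end{lemma}

\begin{proof}
We first show that finitely many covers $(O^j_a)_a$ of a separable metric space $C$ with $\dim C\le d$ have shrinkings with excess at most $d$.

Take partitions of unity $(\phi^j_a)_a$ with $\{\phi^j_a>0\}\subset O^j_a$. Together they define a continuous map $\phi$ from $C$ to a product of simplices, which is a convex polytope. The smallest face containing $\phi(x)$ has dimension $\sum_j(\sharp\{a:\phi^j_a(x)>0\}-1)$.

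Suppose that $\phi(C)$ lies in the $m$-skeleton, with $m>d$. For each $m$-dimensional face $F$, use (D2) to extend the restriction of $\phi$ to $\phi^{-1}(\partial F)$ to a continuous map $\phi^{-1}(F)\to\partial F$. Replace $\phi$ by this map on $\phi^{-1}(F)$. The new map is continuous and has values in the $(m-1)$-skeleton. It sends each point into the smallest face containing its former image, so the inclusions $\{\phi^j_a>0\}\subset O^j_a$ are preserved. After finitely many steps $\phi(C)$ lies in the $d$-skeleton, and the sets $\{\phi^j_a>0\}$ are the required shrinkings.

We return to the given covers $O^w$ of $Z$, and first replace them by strict shrinkings. As $Z$ has no periodic point, it has a countable, locally finite cover by closed sets $C_1,C_2,\dots$ such that, for each $i$, the sets $T^nC_i$ with $0\le n<N$ are pairwise disjoint. We treat the sets $C_i$ one after the other.

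At step $i$, apply the first part of the proof to the covers $(C_i\cap T^{-n}O^w_a)_a$ of $C_i$, indexed by the pairs $(n,w)$ with $0\le n<N$. This gives shrinkings $(Q^{n,w}_a)_a$, open in $C_i$, with excess at most $d$. Remove from $O^w_a$ the closed set
$$\bigcup_{0\le n<N}T^n\big(C_i\setminus Q^{n,w}_a\big).$$
Since the sets $T^nC_i$ are disjoint, for $x\in C_i$ the point $T^nx$ lies in the new set $O^w_a$ if and only if $x\in Q^{n,w}_a$. Hence the new families are still open covers of $Z$, and \eqref{excess} holds on $C_i$. Later steps preserve this inequality.

The family of sets $T^nC_i$ with $i\ge1$ and $0\le n<N$ is locally finite. So every point has a neighborhood on which only finitely many steps change anything. The limit families are therefore open covers, and they satisfy \eqref{excess} on all of $Z$.
\end{proof}

\subsection{Partitions with memory}
With a single cover satisfying \eqref{excess}, an orbit segment of length $N$ can meet $d$ independent binary ambiguities, and so have $2^d$ itineraries. To avoid this we let the cover used at time $n$ depend on the preceding letters. Different itineraries then use different covers, and Lemma \ref{position} bounds the total number of branchings over all of them.

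A \textbf{rule} consists of a finite alphabet $A$, an integer $J\ge1$ called its memory, and a cover $O^w=(O^w_a)_{a\in A}$ of $Z$ for each $w\in A^J$. For $y\in A^\ZZ$ we write $y[n-J,n)=(y_{n-J},\dots,y_{n-1})$. We say that $y$ \textbf{follows the rule at $x$ on an interval $I$} if
$$T^nx\in O^{\,y[n-J,n)}_{y_n}\qquad\text{for all }n\in I .$$
When no interval is mentioned, $I=\ZZ$.

Every $x\in Z$ has a sequence following the rule. Indeed each $O^w$ is a cover, so any word of length $J$ can be continued forward indefinitely. This gives sequences following the rule on $[-m,\infty)$ for every $m$, and any limit point of these as $m\to\infty$ follows it on $\ZZ$.

A rule is \textbf{$N$-good} if it has the following two properties.
\begin{itemize}
\item[(G1)] The excess $e$ of the family $(O^w)_{w\in A^J}$ satisfies \eqref{excess}.
\item[(G2)] For all $x\in Z$ and $s\in\ZZ$ there is $t\in[s,s+N]$ such that all the sequences following the rule at $x$ on $[s,s+N)$ agree on $[t-J,t)$.
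\end{itemize}

\begin{lemma}\label{count}
Consider an $N$-good rule with memory $J$, and let $x\in Z$. On any interval of length $J$, the sequences following the rule at $x$ form at most $d+1$ different words.
\end{lemma}

\begin{proof}
Let $\Omega_i$ be the set of words $y[i-J,i)$, where $y$ follows the rule at $x$. A word of $\Omega_{i+1}$ is determined by a word $w\in\Omega_i$ and a letter $a$ with $T^ix\in O^w_a$. Hence
$$\sharp\Omega_{i+1}\le\sum_{w\in\Omega_i}\sharp\{a:\ T^ix\in O^w_a\}\le\sharp\Omega_i+e(T^ix).$$
Let $n\in\ZZ$. By (G2) there is $t\in[n-N,n]$ with $\sharp\Omega_t=1$. By (G1),
$$\sharp\Omega_n\le1+\sum_{i=t}^{n-1}e(T^ix)\le1+d .\qedhere$$
\end{proof}

The next lemma makes a good rule finer and lengthens its memory.

\begin{lemma}\label{refine}
Consider an $N$-good rule $(O^w)_{w\in A^J}$, a cover $(V_b)_{b\in\Gamma}$ of $Z$, an integer $J'\ge J$ and $\delta>0$. There are an integer $N'$ and an $N'$-good rule $(P^{v})_v$, with alphabet $A\times\Gamma$ and memory $J'$, with the following properties.
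\begin{enumerate}
\item We have $\overline{P^{v}_{(a,b)}}\subset O^{w}_a\cap V_b$, where $w=w(v)$ is the $A$-component of the last $J$ letters of $v$.
\item For every $x\in Z$, each interval of length $N'$ contains at most $\delta N'$ times at which the sequences following the new rule at $x$ do not all agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N'$ such that
$$N'\ge(d+1)(N+J')+d\qquad\text{and}\qquad \delta N'\ge(d+1)N+d .$$
We apply Lemma \ref{position} twice with the integer $N'$.

First apply it to the family formed by the covers $O^w$ and the cover $(V_b)_b$. We get shrinkings $\tilde O^w$ and $(\tilde V_b)_b$, whose joint excess we denote by $\tilde e$.

Then apply it to the family of covers $(\tilde O^{w(v)}_a\cap\tilde V_b)_{(a,b)}$, indexed by all $v\in(A\times\Gamma)^{J'}$. Different indices $v$ count as different members of the family, even when the covers coincide. We get strict shrinkings $P^v$. They define a rule which satisfies (1) and (G1).

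Let $x\in Z$, and let $G$ be a finite interval such that $\tilde e(T^nx)=0$ for all $n\in G$. We claim that the sequences following the new rule at $x$ on $G$ all agree on $G$, except possibly at its first $N$ points. Their $\Gamma$-components agree on all of $G$, because $T^nx$ lies in a single set $\tilde V_b$ for $n\in G$. For the $A$-components we may assume that $G$ has length greater than $N$. These components follow on $G$ the rule $(\tilde O^w)_w$, and hence the old rule. By (G2) for the old rule they agree on some $[t-J,t)$ with $\min G\le t\le\min G+N$. For $n\in G$ and any $w$, the point $T^nx$ lies in a single set $\tilde O^w_a$. So the agreement propagates from $t$ to the end of $G$, which proves the claim.

Let now $I$ be an interval of length $N'$. At most $d$ times $n\in I$ have $\tilde e(T^nx)>0$. The other times form at most $d+1$ intervals $G$ as above. By the claim, the sequences following the new rule on $I$ all agree on $I$ outside a set of at most $(d+1)N+d$ times. This gives (2). Moreover one of the intervals $G$ has length at least $N+J'$, and the sequences agree on its last $J'$ points. This gives (G2).
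\end{proof}

\subsection{Proof of Proposition \ref{cover}}
The rule with one letter and memory $1$ is $1$-good. For each $k\ge1$ choose a cover $(V^k_b)_{b\in\Gamma_k}$ of $Z$ with mesh less than $1/k$. Finite such covers exist because $X$ is compact. Apply Lemma \ref{refine} repeatedly, at the $k$th step with this cover, with $J'=2k+1$ and with $\delta=1/k$. We get an $N_k$-good rule with alphabet $A_k=\Gamma_1\times\dots\times\Gamma_k$ and memory $2k+1$, which we call rule $k$.

Let $\Sigma=(\prod_{k\ge1}\Gamma_k)^\ZZ$. This is a compact zero-dimensional metrizable space. For $y\in\Sigma$ let $y^k\in A_k^\ZZ$ be its projection. Define
$$R=\{(x,y)\in Z\times\Sigma:\ y^k\text{ follows rule $k$ at $x$ for every }k\},$$
with $S=T\times\sigma$ and $p(x,y)=x$. The set $R$ is invariant, and $S$ is aperiodic on it. If $(x,y)$ and $(x',y')$ belong to $R$ and $y^k_0=(y')^k_0$, then $x$ and $x'$ lie in a common set $V^k_b$. So $(x,y)\mapsto y$ embeds $R$ in $\Sigma$, and $R$ is zero-dimensional.

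For fixed $x$, the sets $\{y:\ y^k\text{ follows rule $k$ at }x\}$ are compact and nonempty. They decrease with $k$ by Lemma \ref{refine}(1). Hence $p$ is onto. If a fiber had $d+2$ points, then for large $k$ their projections $y^k$ would form $d+2$ different words on $[-k,k]$. This contradicts Lemma \ref{count}, so assertion (1) holds.

Let $(x,y)\in Z\times\Sigma$ be a limit of points of $R$. Then $y^{k+1}$ satisfies at $x$ the conditions of rule $k+1$ with each open set replaced by its closure. By Lemma \ref{refine}(1), $y^k$ follows rule $k$ at $x$. Thus $R$ is closed in $Z\times\Sigma$. Since $\Sigma$ is compact, assertion (2) follows.

Finally let $E_k$ be the set of $x\in Z$ for which there are $(x,y),(x,y')\in R$ with $y^k_0\ne(y')^k_0$. It is closed by assertion (2), and $E_k\subset E_j$ for $j\ge k$. By Lemma \ref{refine}(2), a point has at most $N_j/j$ visits to $E_j$ in any interval of length $N_j$. As $j$ is arbitrarily large, $E_k$ is sparse. The set of points with several preimages is $\bigcup_{k\ge1}\bigcup_{n\in\ZZ}T^nE_k$. This gives assertion (3).\qed

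\subsection{Reduction to the zero-dimensional case}
We now prove the Main Theorem.\\

\textit{We may assume that $\Xap$ is dense.}
Let $(x_j)_{j\in\mathbb N}$ be a sequence in which each point of a countable dense subset of $X$ appears infinitely often. Let $L=(\mathbb N\times\ZZ)\cup\{\infty\}$ be the one-point compactification of $\mathbb N\times\ZZ$, with the homeomorphism $\tau(j,n)=(j,n+1)$ fixing $\infty$. The set
$$X^+=(X\times\{\infty\})\cup\{(T^nx_j,(j,n)):\ j\in\mathbb N,\ n\in\ZZ\}$$
is compact and invariant under $T\times\tau$. The added points are non-periodic, and they form a countable dense subset of $X^+$. They carry no invariant measure, so the projection $X^+\to X$ is principal. Hence $X^+$ is asymptotically $h$-expansive and has the same entropy as $X$. By (D1) its non-periodic points form a set of dimension at most $d$. If $\pi$ is an extension of $X^+$ as in the Main Theorem, its restriction to $\pi^{-1}(X\times\{\infty\})$ is such an extension of $X$.\\

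\textit{The extension.}
Let $R$, $S$ and $p$ be given by Proposition \ref{cover}. Write the set of points of $\Xap$ with several $p$-preimages as a union of closed sparse subsets $B_1,B_2,\dots$ of $\Xap$. Apply Proposition \ref{code} with $D_k=p^{-1}(B_k)$ to obtain $H$, $\psi$, $Y$ and $\pi$. Assertion (3) of the Main Theorem follows, using Theorem \ref{krieger} to pass to $K$ letters.\\

\textit{The fibers.}
Let $x\in\Xap$ and $y\in\pi^{-1}(x)$. Write $y=\lim_j\psi(r_j)$. Then $p(r_j)=\pi(\psi(r_j))$ tends to $x$. By Proposition \ref{cover}(2) we may assume that $r_j$ tends to some $r\in p^{-1}(x)$. By Proposition \ref{code}(2), the sequence $y$ coincides with $\psi(r)$, except possibly for the binary digit at a visit of $r$ to $H$. There are two cases.
\begin{itemize}
\item No point of $p^{-1}(x)$ visits $H$. Then $\pi^{-1}(x)=\psi(p^{-1}(x))$, and this set has at most $d+1$ points.
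\item Some $r\in p^{-1}(x)$ has a visit $n$ to $H$. Since $H$ is disjoint from all the $D_k$, the point $T^nx$ has a single $p$-preimage. Hence $p^{-1}(x)=\{r\}$. The visit $n$ is unique, so $\pi^{-1}(x)$ has at most two points.
\end{itemize}
This proves assertion (1). It also shows that a point of $\Xap$ with several $\pi$-preimages lies in one of the sets $B_k$ or $T^np(H)$.

The set $p(H)$ is closed in $\Xap$ by Proposition \ref{cover}(2). By the second case above it meets each orbit at most once, so it is sparse. Thus the points with a single preimage form an invariant Borel set of full measure for every aperiodic measure, and $\pi$ is a Borel isomorphism over this set. This proves assertion (2).\qed

\section{Proofs of Proposition \ref{converse} and Corollary \ref{exact}}

\subsection{Bounded fibers $\Rightarrow$ finite dimension}
The map $\pi$ is closed, hence so is its restriction $\pi^{-1}(\Xap)\to\Xap$. The domain of this restriction has dimension at most zero. Assertion (1) is then (D3).

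\subsection{Countable fibers $\Rightarrow$ asymptotic $h$-expansiveness}
Let $\nu$ be an ergodic measure on $Y$, and let $(\nu_x)_x$ be its disintegration over $X$. The measures $\nu_x$ are atomic. The function $y\mapsto\nu_{\pi(y)}(\{y\})$ is invariant and almost everywhere positive, so it is almost everywhere equal to a positive constant. Thus $\nu$ is a finite extension of its image, and the two measures have the same entropy. By the ergodic decomposition $\pi$ is principal. A subshift is asymptotically $h$-expansive, so assertion (2) follows from Ledrappier's theorem.

\subsection{Periodic points must be excluded}
Let $T$ be a north--south diffeomorphism of the circle. Suppose that the fibers $P_+$ over the sink and $P_-$ over the source are finite. Being invariant, they are finite unions of periodic orbits, and in particular subshifts of finite type.

Let $y\in Y$ be such that $\pi(y)$ is not fixed. The distance from $\sigma^ny$ to $P_\pm$ tends to zero as $n\to\pm\infty$. So $y$ coincides with a point of $P_+$ on a right half-line and with a point of $P_-$ on a left half-line. There are only countably many such sequences, which contradicts the surjectivity of $\pi$. This proves assertion (3).\qed

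\subsection{Proof of Corollary \ref{exact}}
We have $m(X,T)=1$ exactly when $(X,T)$ is conjugate to a subshift. If $(X,T)$ is not asymptotically $h$-expansive, then $m(X,T)=\infty$ by Proposition \ref{converse}(2). In the remaining case $m(X,T)\ge\max(2,\dim X+1)$ by Proposition \ref{converse}(1). The Main Theorem gives the opposite inequality when $\dim X$ is finite.\qed

\appendix
\section{Embedding the invariant measures is a weaker property}

Proposition 3.1(1) in the arXiv version of \cite{Bur} states another converse. It asserts that a system is asymptotically $h$-expansive as soon as it has a Borel equivariant injection into a full shift which induces a topological embedding of the invariant measures. The example below shows that this is not so. The argument given there needs the joint distribution of the generator with other partitions to vary continuously, and this does not follow from the hypothesis. The main theorem of \cite{Bur} is not affected.

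\begin{prop}
There is an aperiodic zero-dimensional system $(X,T)$, not asymptotically $h$-expansive, with a Borel equivariant injection $\psi$ into a full shift such that the induced map $\psi^*$ on invariant measures is a topological embedding.
\end{prop}

\begin{proof}
By the Jewett--Krieger theorem there is a uniquely ergodic subshift $Q\subset A^\ZZ$ whose invariant measure $\nu$ is isomorphic to a Bernoulli shift of positive entropy. As $\nu$ is weakly mixing, each product $Q\times\ZZ/n\ZZ$, with the map $(z,i)\mapsto(\sigma z,i+1)$, is uniquely ergodic. Let $L$ be the one-point compactification of the disjoint union of these products over $n\ge2$, with $\infty$ as a fixed point.

Let $a_n\in A^\ZZ$ be the periodic repetition of some word of length $n$ of $Q$. Define
$$X_n=\{(\sigma^ia_n,(z,i)):\ z\in Q,\ i\in\ZZ/n\ZZ\}\subset A^\ZZ\times L,$$
and let $X$ be the closure of $\bigcup_nX_n$. Then $X=\bigcup_nX_n\cup(Q'\times\{\infty\})$, where $Q'$ is a subshift each of whose words is a concatenation of two words of $Q$. Any invariant measure on $Q'$ is therefore carried by $Q$, and equals $\nu$. It follows that $X$ is aperiodic. Its ergodic measures are the invariant measures $\mu_n$ of the sets $X_n$ and $\mu_\infty=\nu\times\delta_\infty$. Every limit point of $(\mu_n)_n$ is carried by $Q'\times\{\infty\}$, so $\mu_n\to\mu_\infty$.

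Let $b_n\in\{0,1\}^\ZZ$ be the indicator of $n\ZZ$, and let $\mathbf 0$ be the zero sequence. Define $\psi:X\to(A\times\{0,1\})^\ZZ$ by
$$\psi(\sigma^ia_n,(z,i))=(z,\sigma^ib_n),\qquad\psi(z,\infty)=(z,\mathbf 0).$$
This map is Borel, equivariant and injective, and $\psi^*\mu_n\to\nu\times\delta_{\mathbf 0}=\psi^*\mu_\infty$. The map $t\mapsto\sum_nt_n\mu_n$ is a homeomorphism from the space of probability measures on the compact set $\{2,3,\dots,\infty\}$ onto the set of invariant measures of $X$. Hence $\psi^*$ is continuous. It is also injective, so it is a topological embedding.

Finally let $\UU$ be an open cover of $X$. For large $n$, all the iterates of the set $\{(a_n,(z,0)):z\in Q\}$ have diameter less than a Lebesgue number of $\UU$. This set has the entropy of $Q$. Therefore $h^*(\UU)\ge h_{top}(Q,\sigma)>0$ for every $\UU$.
\end{proof}

\end{document}
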